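\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fI}{\mathfrak I}
\newcommand{\va}{{\boldsymbol a}}
\newcommand{\vc}{{\boldsymbol c}}
\newcommand{\vk}{{\boldsymbol k}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\QDM}{QDM}
\DeclareMathOperator{\Mir}{Mir}
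\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\hfill\mbox{\rule{1.2mm}{3mm}}\par\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Maximal extensions and toric local mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of T.~Mochizuki's isomorphism between the mixed TEP-structures on the two sides of toric local mirror symmetry, including the weight filtrations and the graded pairings. We present the push-forward of Beilinson's maximal extension of an exponential module by generators and relations. Givental's theorem identifies it with the cohomology of a projective bundle. The filtrations and the pairings are then read off from one nilpotent operator.
\end{abstract}

\section{Introduction}

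\subsection{Mixed TEP-structures}

Mirror symmetry identifies the quantum $\cD$-module of a compact weak Fano toric manifold with the twisted Gauss-Manin system of a Laurent polynomial \cite{Givental,Iritani,RS1}. For the total space of a vector bundle, the two sides are not self-dual in general. Y.~Konishi and S.~Minabe \cite{KM1} proposed to replace the pairing by a filtration with pairings on its graded pieces. Mochizuki \cite{GKZ} obtained such data on the B-side from mixed twistor $\cD$-modules, and proved that they match those on the A-side. The purpose of this paper is a simpler proof of his theorem.

We first fix the terminology. A TE-structure on a complex manifold $M$ is a vector bundle on $\C_\lambda\times M$ with a flat meromorphic connection, such that $\lambda^2\nabla_{\del_\lambda}$ and $\lambda\nabla_\xi$ are holomorphic for all vector fields $\xi$ on $M$. Put $j(\lambda)=-\lambda$. A mixed TEP-structure has in addition a finite increasing filtration $\widetilde W$ by flat subbundles, and flat perfect $(-1)^k$-symmetric pairings
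\[
 \Gr^{\widetilde W}_k\otimes j^*\Gr^{\widetilde W}_k\longrightarrow\lambda^{-k}\cO .
\]
We usually omit the factor $\C_\lambda$ when we name the base of a sheaf.

\subsection{An isomorphism}

Let $X$ be a smooth projective toric variety of dimension $n$. Let $L_1,\dots,L_r$ $(r\geq1)$ be nef line bundles such that $E:=c_1(X)-\sum_q c_1(L_q)$ is nef. Put $\cE=\bigoplus L_q$ and $d=n+r$. Let $Y$ be the projective completion of $\cE^\vee$, and let $\gamma\in H^2(Y)$ be the class of the divisor at infinity.

Fix a nef basis $\eta_1,\dots,\eta_\ell$ of $H^2(X,\Z)$ whose cone contains $E$. A unimodular subdivision of the nef cone provides one. It gives coordinates $\sigma_p$ on $H^2(X,\C)$ and $x_p$ on $S:=H^2(X,\Z)\otimes\C^*$. Let $\exp:H^2(X,\C)\to S$ be the covering map. The Euler vector field is the constant vector field $E$.

Two mixed TEP-structures occur on each side.
\begin{itemize}
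\item The degenerated quantum product of $Y$ gives $\cQ_*$ and $\cQ_!$ on a neighbourhood $\mathcal U_X\subset H^2(X,\C)$ of the large radius limit. Their fibers are the cokernel and the kernel of $\gamma$ on $H^*(Y)$. They are denoted by $\QDM(X,\cE^\vee)$ and $\mathcal K(X,\cE^\vee)$ in \cite{GKZ}. See \S\ref{ss:A}.
\item The Laurent polynomial $F$ mirror to $\cE^\vee$ gives two mixed twistor $\cD$-modules on $S$. They yield $\fV_*$ and $\fV_!$ on the non-degenerate locus $S^{\rm reg}$. See \S\ref{ss:B} and \S\ref{ss:pol}.
\end{itemize}

\begin{thm}[Mochizuki]\label{thm:main}
Let $\epsilon>0$ be small, and put $B=\{0<|x_p|<\epsilon\ (p=1,\dots,\ell)\}$ and $U_2=\exp^{-1}(B)$. Then $B\subset S^{\rm reg}$, and the following exist.
\begin{itemize}
\item An open set $U_1\subset\mathcal U_X$, stable under $2\pi\sqrt{-1}H^2(X,\Z)$, which contains $\{\operatorname{Re}\sigma_p<-M\ (p=1,\dots,\ell)\}$ for some $M$.
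\item A biholomorphic map $\varphi:U_1\to U_2$ preserving the Euler vector fields.
\item Isomorphisms of mixed TEP-structures
\[
 \cQ_{\star|U_1}\simeq\varphi^*\exp^*\fV_\star\qquad(\star=*,!)
\]
which commute with the natural morphisms $\cQ_!\to\cQ_*$ and $\fV_!\to\fV_*$.
\end{itemize}
The map $\varphi$ and these isomorphisms are $2\pi\sqrt{-1}H^2(X,\Z)$-equivariant.
\end{thm}

This is the theorem of \cite[\S7.5]{GKZ}, with the constant $\alpha$ there normalized to $1$. Taking the quotient by the lattice in the case $\star=*$ gives \cite[Theorem 1.7]{GKZ}. See Remark \ref{rem:sign} for a sign convention.

\subsection{Idea of the proof}

The mirror of $Y$ has the form $F+\tau/h$, where $h$ is a monomial. The proof in \cite{GKZ} constructs the pure twistor $\cD$-module of this function and specializes it along $\tau=0$. Most of the work goes into comparing the result, with its weights, real structure and polarizations, with the objects defined by $F$.

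We do not construct that twistor $\cD$-module. We use instead the maximal extension along $h=0$ of the module of $F$ itself. Its push-forward $\cH$ has a nilpotent operator $\nu$ with kernel $\fV_!$ and cokernel $\fV_*$. There are three steps.
\begin{enumerate}
\item The weight filtration of $\cH$ is the monodromy filtration of $\nu$. All graded pairings are obtained from $\nu$ and the duality between $\fV_!$ and $\fV_*$.
\item The module $\cH$ has an explicit presentation. In the ordinary Gauss-Manin system of $F+\tau/h$, the operator $-\lambda\tau\del_\tau$ satisfies its relations modulo $\tau$. This gives $(\cH,\nu)\simeq(H^*(Y)\otimes\cO,\gamma)$.
\item A flat duality between $\cQ_!$ and $\cQ_*$ is unique up to a constant.
\end{enumerate}
Thus we need neither the purity of $F+\tau/h$, nor its $V$-filtration along $\tau$, nor the comparisons of polarizations and of dualities under specialization \cite[\S\S2.3--2.6, 3.3, 3.5, 5.1, 6.3, A.2, A.3, B.3]{GKZ}. We also do not use that the mirror isomorphism for $Y$ preserves pairings.

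Besides textbook material, we rely on two inputs, on both of which \cite{GKZ} also relies. They are the general formalism of mixed twistor $\cD$-modules (\S\ref{ss:MTM}) and Givental's theorem for the compact manifold $Y$ (Theorem \ref{thm:Givental}). We take the definitions from \cite{GKZ}, but assume none of its results.

\subsection{Relation with earlier work}

The closest work is \cite{GKZ}, and we know of no other proof of the comparison of weights and pairings. Several of our ingredients have antecedents there. The case $(a,b)=(0,1)$ of Propositions \ref{prop:module} and \ref{prop:deRham} is in \S3.2 and \S6.2.3. The maximal extension appears in \S2.6, as a description of the nearby cycles along $\tau$, and its weights before push-forward are found in \S4.5. The correction by a coboundary in Lemma \ref{lem:descent} is applied to nearby cycles in \S4.3.3. Lemma \ref{lem:rigid} corresponds to \S7.2.6, which follows T.~Reichelt and C.~Sevenheck \cite{RS1}. Our contribution is to compute the push-forward of the maximal extension and to map it directly to the A-side.

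Describing weights through the twist by $h^s$ is an idea of A.~Beilinson and J.~Bernstein \cite{BB}. D.~Davis and K.~Vilonen \cite{DV} extended it to polarizations of Hodge modules. Konishi and Minabe \cite{KM2} used an equivariant parameter in the same way on the A-side. The substitution $s=-\tau\del_\tau$ is a Mellin transform, whose A-side counterpart is the Fourier duality of H.~Iritani and Y.~Koto \cite{IK}. Lemma \ref{lem:generators} is the familiar degeneration to the Stanley-Reisner ring; see \cite{Stienstra,Iritani,MM}.

\section{Preliminary}

\subsection{Toric data}\label{ss:toric}

Let $\rho_1,\dots,\rho_m$ be the primitive ray generators of $X$, with divisors $D_i$, and write $L_q=\cO(\sum_i\beta_{qi}D_i)$. Put $\va_i=(\rho_i,\beta_{1i},\dots,\beta_{ri})\in\Z^d$ for $i\le m$. Let $\va_{m+1},\dots,\va_{m+r}$ be the last $r$ unit vectors, and let $\vc$ be their sum.

The set $\cA=\{\va_1,\dots,\va_{m+r}\}$ generates the rays of the smooth fan of $\cE^\vee$. The support of this fan is $\{(v,y)\mid y_q\geq\phi_q(v)\text{ for all }q\}$, where $\phi_q$ is the integral piecewise linear function with $\phi_q(\rho_i)=\beta_{qi}$. The support is convex because the $L_q$ are nef. Hence its set $K$ of lattice points and its set $K^\circ$ of interior lattice points satisfy, as in \cite{RS2},
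\begin{equation}\label{eq:K}
 K=\Z_{\geq0}\cA,\qquad K^\circ=\vc+K .
\end{equation}

The fan of $Y$ has one more ray, generated by $-\vc$. The classes of its toric divisors are $D_1,\dots,D_m$, $D_{m+q}=\gamma-c_1(L_q)$ and $D_{m+r+1}=\gamma$. The last $r+1$ divisors have no common point, so every irreducible curve meets one of them properly. Therefore $\gamma$ is nef, and so is $c_1(Y)=E+(r+1)\gamma$. With $e=\prod_qD_{m+q}$, the projective bundle formula gives
\[
 H^*(Y)=H^*(X)[\gamma]/(\gamma e),\qquad \Cok\gamma=H^*(X),\qquad \Ker\gamma=e\,H^*(X)\simeq H^*(X).
\]

Let $T=(\C^*)^d$, with coordinates $t$. Choose integers $b_{pi}$ with $\eta_p=\sum_{i\le m}b_{pi}D_i$, and put $b_{pi}=0$ for $i>m$. On $T\times S$ we set
\[
 u_i=t^{\va_i}\prod_px_p^{b_{pi}}\quad(1\le i\le m+r),\qquad F=\sum_{i=1}^{m+r}u_i,\qquad h=t^{\vc}=\prod_qu_{m+q}.
\]
The $u_i$ are coordinates on $T\times S$. The letter $\theta$ always denotes an invariant vector field on $T$, so that $\theta(h)/h$ is a constant.

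A point $x$ belongs to $S^{\rm reg}$ if $F_\Gamma=\sum_{\va_i\in\Gamma}u_i$ has no critical point on $T\times\{x\}$, for every face $\Gamma\not\ni0$ of the convex hull of $\cA\cup\{0\}$.

\subsection{Monodromy filtrations}\label{ss:mono}

Let $\nu$ be a nilpotent endomorphism of an object $M$ of an abelian category. Its monodromy filtration centered at $w$ is the unique finite filtration $W$ such that $\nu W_k\subset W_{k-2}$ and $\nu^k:\gr_kM\simeq\gr_{-k}M$ for $k\geq0$. Here $\gr_k:=\Gr^W_{w+k}$.

Let $\Prim_k\subset\gr_kM$ be the kernel of $\nu^{k+1}$, and give $\Ker\nu$ and $\Cok\nu$ the induced filtrations. By \cite[\S1.6]{WeilII},
\[
 \gr M=\bigoplus_{0\le p\le k}\nu^p\Prim_k,\qquad \Prim_k\simeq\gr_k\Cok\nu,\qquad \nu^k\Prim_k=\gr_{-k}\Ker\nu .
\]
In particular $\gr\Ker\nu$ is a direct summand of $\gr M$, and $\nu^k$ induces isomorphisms
\[
 J_k:\gr_k\Cok\nu\simeq\gr_{-k}\Ker\nu\qquad(k\geq0).
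\]

\subsection{The A-side}\label{ss:A}

The quantum product $\bullet$ of $Y$ at $\sum\sigma_p\eta_p+\sigma_0\gamma$ is holomorphic in $(e^{\sigma_1},\dots,e^{\sigma_\ell},e^{\sigma_0})$ near the origin \cite{Iritani-conv}. At the origin it is the cup product. The bundle $\QDM(Y)=H^*(Y)\otimes\cO$ has the flat connection
\begin{equation}\label{eq:connection}
 \nabla_\xi=\del_\xi-\lambda^{-1}\xi\bullet\quad(\xi\in H^2(Y)),\qquad
 \nabla_{\lambda\del_\lambda}=\lambda\del_\lambda+\lambda^{-1}c_1(Y)\bullet{}+\mu ,
\end{equation}
where $\mu=k$ on $H^{2k}$. It also has the flat pairing $\langle v,j^*v'\rangle_Y=\lambda^d\int_Yv(\lambda)v'(-\lambda)$.

Set $e^{\sigma_0}=0$. We obtain a flat connection over
\[
 \mathcal U_X=\{\sigma\mid\operatorname{Re}(\sigma\cdot l)<-M_0\text{ for all effective curve classes }l\neq0\},\qquad M_0\gg0 .
\]
By the divisor axiom, $\gamma\bullet$ becomes the cup product. We put $\cQ_*=\Cok\gamma$ and $\cQ_!=\Ker\gamma$. They inherit connections, and $\langle\cdot,\cdot\rangle_Y$ pairs them perfectly.

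Let $W$ be induced by the monodromy filtration of $\gamma$ centered at $0$, and put $\widetilde W_{k-d}=W_k$. For $k\geq0$ the graded pairings are
\begin{equation}\label{eq:Apairing}
 \bigl\langle(-\lambda)^{-k}J_kv,\,j^*v'\bigr\rangle_Y\ \text{ on }\gr_k\cQ_*,\qquad
 \bigl\langle\lambda^kJ_k^{-1}v,\,j^*v'\bigr\rangle_Y\ \text{ on }\gr_{-k}\cQ_! .
\end{equation}

\begin{rem}\label{rem:sign}\rm
Formula (\ref{eq:Apairing}) is the specialization rule of \cite[\S B.1]{GKZ} applied to the residue $-\gamma/\lambda$. This is how \cite[\S7.4.3]{GKZ} describes the pairings, and it is the description used in the proof there. The closed formulas displayed in \cite[\S7.4.1]{GKZ} differ from it by $(-1)^k$. They are what the rule gives when $\lambda$ is replaced by $-\lambda$ in (\ref{eq:connection}). Our proof covers that convention too, with $-\gamma$ in place of $\gamma$ in Proposition \ref{prop:Phi}, and then yields the displayed formulas.
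\end{rem}

\subsection{Mixed twistor $\cD$-modules}\label{ss:MTM}

Let $\cR$ be the sheaf of algebras generated over $\cO$ by $\lambda\xi$, for vector fields $\xi$ on the base. For a normal crossing hypersurface $D$, the fields logarithmic along $D$ generate a subalgebra $V_D\cR$. We write $V_z\cR$ when $D=\{z=0\}$.

We use the following general facts from \cite[Chapters 3--5, 7, 11, 13]{MTM}. See \cite{Wild} for the pure case and \cite{Beilinson} for the origin of (T4).

\begin{description}
\item[(T1)] A mixed twistor $\cD$-module is a triple $(\cM',\cM'',C)$ of two $\cR$-modules and a sesqui-linear pairing, with a weight filtration $W$. We call $\cM''$ the underlying module. The category is abelian, morphisms are strict for $W$, and taking $\cM''$ is exact. An object is zero if one of its two modules is zero. The Tate twist $(k)$ multiplies $\cM''$ by $\lambda^k$ and lowers weights by $2k$. In the integrable case, $\lambda^2\del_\lambda$ also acts. A real structure gives an isomorphism of $\cM'$ with $j^*$ of the dual of $\cM''$, compatible with $W$.

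\item[(T2)] A projective morphism $f$ gives a cohomological functor $f^i_\dagger$, with modules $(f_\dagger^{-i}\cM',f_\dagger^i\cM'')$. The image of $f_\dagger^iW_k$ is $W_{k+i}$, and the spectral sequence of $W$ degenerates at the second page. The functor is compatible with integrability and real structures. It commutes with nearby cycles along functions on the target.

\item[(T3)] A hypersurface $H$ gives localizations $\cT[!H]\to\cT\to\cT[*H]$, which depend only on $\cT(*H)$. We have $[\star H][\star H']=[\star(H\cup H')]$. If $\cT$ is pure of weight $w$, then $\cT[!H]$ has weights $\le w$ and $\cT[*H]$ has weights $\geq w$. For a coordinate $z$, the underlying modules are
\[
 \cM[\star z]=\cR\otimes_{V_z\cR}V_\star\bigl(\cM(*z)\bigr),\qquad V_*:=V_0,\quad V_!:=V_{<0}.
\]
Here $V$ is the $V$-filtration along $z$, indexed so that $V_{-1}(\cO(*z))=\cO$. The formula is compatible with inverting other functions.

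\item[(T4)] For a holomorphic function $h$, put $\nu=\lambda s$ and $\fI^{a,b}=\bigoplus_{a\le p<b}\cO\,\nu^ph^s$, where $\nu^b=0$ and $dh^s=s\,h^sdh/h$. Then $\Pi_\star^{a,b}=(\cT\otimes\fI^{a,b})[\star h]$ are mixed twistor $\cD$-modules, and $\nu$ is a morphism up to a Tate twist. If $D$ is a normal crossing hypersurface containing the divisor of $h$, then
\begin{equation}\label{eq:nc}
 \fI^{a,b}[!D]=\cR\otimes_{V_D\cR}\fI^{a,b},\qquad \fI^{a,b}[*D]=\cR\otimes_{V_D\cR}\fI^{a,b}(D).
\end{equation}
So far $h$ may also be a morphism to $\mathbb P^1$, provided we localize along its poles as well.

Locally, for $N\gg0$, the cokernel $\psi$ of $\Pi_!^{0,N}\to\Pi_*^{0,N}$ is the unipotent nearby cycle object. The maximal extension $\Xi$ is independent of $N$ and is given by an exact sequence
\begin{equation}\label{eq:Xi}
 0\to\psi(N)\to\Pi_!^{1,N}\to\Pi_*^{0,N}\to\Xi\to0 .
\end{equation}
The evident maps give exact sequences
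\begin{equation}\label{eq:two}
 0\to\cT[!h]\to\Xi\to\psi\to0,\qquad 0\to\psi(1)\to\Xi\to\cT[*h]\to0 .
\end{equation}
Both composites of the maps between $\Xi$ and $\psi$ are $\nu$. If $\cT$ is pure of weight $w$, the weight filtration of $\psi$ is the monodromy filtration of $\nu$ centered at $w+1$.
\end{description}

\subsection{The B-side}\label{ss:B}

Let $Z$ be a smooth projective toric compactification of $T$ on which $[1:t^{\va_1}:\dots:t^{\va_{m+r}}]$ and $[1:h]$ are morphisms. Put $D=Z\setminus T$. Let $D_\infty$ be the effective divisor such that $1,t^{\va_1},\dots,t^{\va_{m+r}}$ generate $\cO(D_\infty)$. We use the same letters on $Z\times S$, and let $\pi:Z\times S\to S$ be the projection.

By (\ref{eq:K}), $Z\setminus D_\infty$ is a toric resolution of $\operatorname{Spec}\C[K]$. Its rays lie in the dual cone of $K$, so they are positive on the interior point $\vc$. Hence, as sets,
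\begin{equation}\label{eq:D}
 D=D_\infty\cup\{h=0\}.
\end{equation}

Put $w=d+\ell$. Let $\cT$ be the pure twistor $\cD$-module of weight $w$ on $Z\times S$ attached to the rank one harmonic bundle with Higgs field $dF$. It is integrable and has a real structure. Its underlying module $\cL$ satisfies $\cL(*D)=\cO(*D)e^{F/\lambda}$. It is the image of $\cT_!\to\cT_*$, where $\cT_\star=\cT[\star D]$. As triples,
\[
 \cT=(\lambda^w\cL,\cL,C),\qquad \cT_*=(\lambda^w\cL_!,\cL_*,C),\qquad \cT_!=(\lambda^w\cL_*,\cL_!,C).
\]

For an object $\cT'$ on $Z\times S$, let $\HH^i(\cT')$ be $\lambda^d$ times the module underlying $\pi_\dagger^i\cT'$. We transport $W$ to it without a shift. On the B-side, $\gr_k$ always means $\Gr^W_{w+k}$. The filtered modules of \cite[\S7.1.2]{GKZ} are
\[
 \fV_\star=\HH^0(\cT_\star),\qquad \widetilde W_{k-d}\fV_\star=W_{w+k}\fV_\star .
\]
Their graded pairings are recalled in \S\ref{ss:pol}. Another splitting of $(\C^*)^{m+r}\to S$ changes the $u_i$ by a translation in $T$ over $S$. This preserves all the divisors above, so our choice of splitting loses nothing.

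\section{Push-forward of the maximal extension}

\subsection{Expression of the $\cR$-modules}

On $Z\times S$ we put $\Pi_\star^{a,b}=(\cT\otimes\fI^{a,b})[\star D]$, so that $\Pi_\star^{0,1}=\cT_\star$. Consider the $V_D\cR$-modules
\[
 \Lambda_!=\fI^{a,b}(*D_\infty)\,e^{F/\lambda},\qquad \Lambda_*=\Lambda_!(D).
\]

\begin{prop}\label{prop:module}
The module $\cM$ underlying $\Pi_\star^{a,b}$ is naturally $\cN:=\cR\otimes_{V_D\cR}\Lambda_\star$.
\end{prop}
\pf
We first show $\cM(*D_\infty)=\cN$. Twisting by $e^{F/\lambda}$ amounts to the automorphism $\lambda\xi\mapsto\lambda\xi+\xi(F)$ of $\cR(*D_\infty)$. Let $\{z=0\}$ be a component of $D$ not contained in $D_\infty$. The automorphism preserves $V_z\cR(*D_\infty)$ and fixes $\lambda z\del_z$ modulo $z$. Thus the twist preserves $V$-filtrations along $z$, and it commutes with $[\star z]$. Applying this to each such component in turn, we deduce the claim from (\ref{eq:nc}).

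Now work near a point of $D_\infty$, and let $\{z=0\}$ be a component of $D_\infty$. We claim that a $V_z\cR$-submodule $\cN'\subset\cN$ with $\cN'(*z)=\cN$ equals $\cN$.

Some $u_i$ generates $\cO(D_\infty)$ near the point. The field $\vartheta=u_i\del_{u_i}$ is invariant on $T\times S$, hence logarithmic along $D$, and $\vartheta F=u_i$. Let $\Lambda^0\subset\Lambda_\star$ be the coherent sheaf obtained by omitting $(*D_\infty)$ from the definition. Then $\cN'$ contains the image of $\Lambda^0(pD_\infty)$ for $p\ll0$. For any integer $p$ and any section $v$ of $\Lambda^0(pD_\infty)$,
\[
 \lambda\vartheta\cdot v\equiv u_iv\mod\Lambda^0(pD_\infty).
\]
By induction on $p$, $\cN'$ contains the image of $\Lambda_\star$. Since $z$ is invertible on $\Lambda_\star$, the identity
\begin{equation}\label{eq:dz}
 \lambda\del_z\otimes v=1\otimes(\lambda\del_zz)(z^{-1}v)
\end{equation}
shows that this image generates $\cN$ over $V_z\cR$. The claim follows.

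Suppose that $\cM(*D')(*z)=\cN$, where $D'$ is a union of other components of $D_\infty$. Since $\cM=\cM[\star z]$, (T3) and the claim give $\cM(*D')=\cR\otimes_{V_z\cR}\cN$. This equals $\cN$, again by (\ref{eq:dz}). Removing the components of $D_\infty$ one at a time, we obtain $\cM=\cN$.
\qed

By (\ref{eq:D}), we have $\Pi_!^{a,b}=\Pi_*^{a,b}$ outside $\{h=0\}$. In particular $\cT_!=\cT=\cT_*$ there, and hence $\cT_\star=\cT[\star\{h=0\}]$. On $\{h\neq\infty\}$ our objects $\Pi_\star^{a,b}$ are therefore those of (T4). Define $\Xi$ and $\psi$ on all of $Z\times S$ as the same cokernels. Outside $\{h=0\}$ they are $\cT$ and $0$, so (\ref{eq:Xi}) and (\ref{eq:two}) hold everywhere.

\subsection{De Rham complexes}

Let $\cO[K]$ be the free $\cO_{\C\times S}$-module on the monomials $t^{\va}$ $(\va\in K)$. We put
\[
 M_*^{a,b}=\nu^a\cO[K][\nu]/(\nu^b),\qquad M_!^{a,b}=h\,M_*^{a,b},\qquad
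 \mathsf d_\theta=\lambda\theta+\theta(F)+\frac{\theta(h)}h\,\nu .
\]

\begin{prop}\label{prop:deRham}
We have $\pi_\dagger^i\Pi_\star^{a,b}=0$ for $i\neq0$, and
\[
 \HH^0(\Pi_\star^{a,b})=M_\star^{a,b}\Big/\sum_\theta\mathsf d_\theta M_\star^{a,b}.
\]
The canonical morphisms are induced by inclusions and truncations. The connection of $\fV_\star$ is $\nabla_\xi[f]=[\xi f+\xi(F/\lambda)f]$ for $\xi=\del_{x_p},\del_\lambda$.
\end{prop}
\pf
Let $\cR'\subset\cR$ consist of the operators in the $Z$-direction. By Proposition \ref{prop:module}, $\cM=\cR'\otimes_{V_D\cR'}\Lambda_\star$. The logarithmic Spencer complex
\[
 \cR'\otimes_\cO\textstyle\bigwedge^{-\bullet}\bigl(\lambda\Theta_Z(\log D)\bigr)\otimes_\cO\Lambda_\star
\]
is a flat resolution of this module. Indeed, $\Lambda_\star$ is $\cO$-flat. If $D=\{z_1\cdots z_k=0\}$, the graded complex for the order filtration is the Koszul complex of the symbols of $\lambda z_i\del_{z_i}$ $(i\le k)$ and $\lambda\del_{z_i}$ $(i>k)$, which form a regular sequence.

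To compute the push-forward, we tensor with $\lambda^{-d}\omega_Z$ over $\cR'$. The invariant fields trivialize $\Theta_Z(\log D)$, and the invariant volume form identifies $\omega_Z$ with $\cO(-D)$. We obtain the Koszul complex of the operators $\mathsf d_\theta$ on $\lambda^{-d}\Lambda_\star(-D)$, in degrees $-d,\dots,0$. It is the logarithmic de Rham complex. Its natural map to the de Rham complex of $\cM$ commutes with $\lambda\del_{x_p}$ and $\lambda^2\del_\lambda$.

The terms are sums of copies of $\cO(*D_\infty)$ if $\star=*$, and of $\cO(-D)(*D_\infty)$ if $\star=\,!$. On the toric resolution $Z\setminus D_\infty$, the sheaves $\cO$ and $\cO(-D)$ have no higher cohomology, by the vanishing theorems of Demazure and Grauert-Riemenschneider \cite[Chapter 9]{CLS}. Their spaces of sections are $\C[K]$ and $\C[K^\circ]=h\,\C[K]$. By GAGA and base change, $\HH^\bullet(\Pi_\star^{a,b})$ is the cohomology of the Koszul complex on $M_\star^{a,b}$.

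This proves the formulas, and the vanishing for $i>0$. The first module of $\Pi_\star^{a,b}$ is of the same type, with $*$ and $!$ exchanged. So (T1) and (T2) give the vanishing for $i<0$.
\qed

\subsection{The weight filtration}

We set $\cH=\HH^0(\Xi)$.

\begin{prop}\label{prop:H}\mbox{}
\begin{enumerate}
\item The kernel and the cokernel of $\nu$ on $\cH$ are $\fV_!$ and $\fV_*$, as filtered modules.
\item The weight filtrations of $\Xi$ and $\cH$ are the monodromy filtrations of $\nu$ centered at $w$.
\item Locally on $S$, for $N\gg0$,
\begin{equation}\label{eq:presentation}
 \cH=\cO[K][\nu]\Big/\Bigl(\sum_\theta\Image\mathsf d_\theta+(\nu h)+(\nu^N)\Bigr).
\end{equation}
The maps $\fV_!\to\cH\to\fV_*$ are $[hf]\mapsto[hf]$ and reduction modulo $\nu$.
\end{enumerate}
\end{prop}
\pf
Apply $\HH^\bullet$ to (\ref{eq:two}), and use $\HH^i(\cT_\star)=0$ for $i\neq0$. Both maps between $\HH^i(\Xi)$ and $\HH^i(\psi)$ are surjective if $i>0$, and injective if $i<0$. Their composites are nilpotent, so both modules vanish for $i\neq0$.

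Hence $\HH^0$ keeps the sequences (\ref{eq:two}) exact. Together with strictness, this gives the first claim. No term of (\ref{eq:Xi}) has cohomology in positive degrees. So $\cH$ is the cokernel of $\HH^0(\Pi_!^{1,N})\to\HH^0(\Pi_*^{0,N})$, and Proposition \ref{prop:deRham} gives the third claim.

For the second, consider the projective morphism $f=(h,\pi):Z\times S\to\mathbb P^1\times S$. By (T2), $f_\dagger^0\psi$ is the unipotent nearby cycle object of $f_\dagger^0\cT$, which is pure of weight $w$. Since $f$ maps the support of $\psi$ into $\{0\}\times S$, this object is identified with $\pi_\dagger^0\psi$. Thus $W$ on $\HH^0(\psi)$ is the monodromy filtration centered at $w+1$. For $k\geq1$, the map $\nu^k$ factors as
\[
 \gr_k\cH\longrightarrow\gr_k\HH^0(\psi)\xrightarrow{\ \nu^{k-1}\ }\gr_{2-k}\HH^0(\psi)\longrightarrow\gr_{-k}\cH .
\]
We have just seen that the middle arrow is bijective. The first is bijective because $\fV_!$ has weights $\le w$, and the last because $\fV_*$ has weights $\geq w$. The same factorization without $\HH^0$ proves the claim for $\Xi$.
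\qed

In particular, \S\ref{ss:mono} provides isomorphisms $J_k:\gr_k\cL_*\simeq\gr_{-k}\cL_!$ and $J_k:\gr_k\fV_*\simeq\gr_{-k}\fV_!$.

\subsection{Graded polarizations}\label{ss:pol}

The graded pairings of $\fV_\star$ are defined in three stages \cite[\S4.2.1, \S4.3.1, \S B.2]{GKZ}. We express each stage by means of $J_k$.

\paragraph{Before push-forward}
A sesqui-linear duality of weight $p$ on a triple is given by one map $\cM''\to\lambda^{-p}\cM'$. The polarization of $\cT$ is $(-1)^w\mathrm{id}$.

For $k\geq1$, the definition identifies $\gr_k\cT_*$ with the primitive part of $\gr_k\psi$, and $\gr_{-k}\cT_!$ with the kernel of $\nu$ in $\gr_{-k}(\psi(1))$. On the former, the duality is the composite of $(-s)^{k-1}$, the polarization of $\cT$, and the map $-s$ from $\psi$ to $\psi(1)$. The last sign is the convention for the adjoint of the Tate object. On the latter, it is the composite of $s^{1-k}$, the polarization of $\cT$, and $s^{-1}$.

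The operator $\nu=\lambda s$ on $\Xi$ factors through $\psi$. So these two maps are
\begin{equation}\label{eq:dualities}
 (-1)^w(-\lambda)^{-k}J_k\ \text{ on }\gr_k\cL_*,\qquad (-1)^w\lambda^kJ_k^{-1}\ \text{ on }\gr_{-k}\cL_! .
\end{equation}
The formulas also hold for $k=0$, where $J_0$ is the identity of $\cL$.

\paragraph{Push-forward}
Put $\mathsf E^i_k(\cT')=\HH^i(\gr_k\cT')$. By (T2), $\gr_k\HH^0(\cT')$ is the cohomology of
\[
 \mathsf E^{-1}_{k+1}(\cT')\stackrel\del\longrightarrow\mathsf E^0_k(\cT')\stackrel\del\longrightarrow\mathsf E^1_{k-1}(\cT').
\]
The maps (\ref{eq:dualities}) induce maps between $\mathsf E^0_k(\cT_*)$ and $\mathsf E^0_{-k}(\cT_!)$. The definition restricts them to the cocycles whose images are again cocycles. Condition (A) of \cite{GKZ} requires every class to have such a representative. The induced duality then sends the class of this cocycle to the class of its image.

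\begin{lem}\label{lem:descent}
Every local section $v$ of $\gr_k\fV_*$ is locally represented by a cocycle $\zeta_*$ such that $J_k\zeta_*$ is a cocycle representing $J_kv$. Hence Condition {\rm(A)} holds for $\cT_*$ and $\cT_!$, and the induced dualities are given by {\rm(\ref{eq:dualities})} with the maps $J_k$ of $\cH$.
\end{lem}
\pf
Lift $v$ to a primitive section $\tilde v$ of $\gr_k\cH$, represented by a cocycle $\zeta\in\mathsf E^0_k(\Xi)$. Then $\nu^{k+1}\zeta$ is a coboundary. The map $\nu^{k+1}:\mathsf E^{-1}_{k+1}(\Xi)\to\mathsf E^{-1}_{-k-1}(\Xi)$ is bijective and commutes with $\del$. So we may change $\zeta$ by a coboundary to get $\nu^{k+1}\zeta=0$. Then $\zeta$ lies in the direct summand $\HH^0(\Prim_k)$.

Let $\zeta_*\in\mathsf E^0_k(\cT_*)$ be the image of $\zeta$. It is a cocycle representing $v$. Since $\gr\cT_!$ is a direct summand of $\gr\Xi$, the complex $\mathsf E(\cT_!)$ injects into $\mathsf E(\Xi)$. This injection sends $J_k\zeta_*$ to the cocycle $\nu^k\zeta$. Therefore $J_k\zeta_*$ is a cocycle, and its class is $\nu^k\tilde v=J_kv$. The assertions for $\cT_!$ follow because $J_k$ is bijective.
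\qed

\paragraph{Pairings}
Finally, one composes the dualities with the real structures. Over an open set where $\fV_\star$ and their graded pieces are locally free, the real structures of $\pi_\dagger^0\cT_*$ and $\pi_\dagger^0\cT_!$ give flat perfect pairings
\[
 \langle\cdot,\cdot\rangle_*:\fV_!\otimes j^*\fV_*\to\lambda^d\cO,\qquad
 \langle\cdot,\cdot\rangle_!:\fV_*\otimes j^*\fV_!\to\lambda^d\cO .
\]
We absorb the common sign $(-1)^w$ into them. By Lemma \ref{lem:descent}, the graded pairings are
\begin{equation}\label{eq:Bpairing}
 \bigl\langle(-\lambda)^{-k}J_kv,\,j^*v'\bigr\rangle_*\ \text{ on }\gr_k\fV_*,\qquad
 \bigl\langle\lambda^kJ_k^{-1}v,\,j^*v'\bigr\rangle_!\ \text{ on }\gr_{-k}\fV_! .
\end{equation}
The morphism $\cT_!\to\cT_*$ respects the real structures. Hence the natural map $\iota:\fV_!\to\fV_*$ satisfies
\begin{equation}\label{eq:iota}
 \langle v,j^*\iota v'\rangle_*=\langle\iota v,j^*v'\rangle_! .
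\end{equation}

\section{Local mirror isomorphism}

\subsection{Generators near the large radius limit}

For $I\subset\{1,\dots,m\}$, put $D_I=\prod_{i\in I}D_i$ and $u^I=\prod_{i\in I}u_i$. Choose a collection $\mathcal J$ of such subsets for which the $D_I$ form a basis of $H^*(X)$.

\begin{lem}\label{lem:generators}
If $\epsilon$ is small, then $B\subset S^{\rm reg}$. Over $B$, the classes $[u^I]$ $(I\in\mathcal J)$ generate $\fV_*$, and the classes $[hu^I]$ $(I\in\mathcal J)$ generate $\fV_!$, as $\cO$-modules.
\end{lem}
\pf
Let $I$ be a set of rays which does not span a cone of $X$. Write $\sum_{i\in I}\va_i=\sum k_i\va_i$, where $\vk\in\Z_{\geq0}^{m+r}$ is supported on a cone of $\cE^\vee$. This relation is a non-zero class $l\in H_2(X,\Z)$, and $D_i\cdot l\geq0$ for the rays outside that cone. Every nef class is a non-negative combination of those $D_i$, so it is non-negative on $l$. Therefore
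\[
 u^I=x^lu^{\vk},\qquad |I|-|\vk|=E\cdot l\geq0,
\]
where $x^l=\prod x_p^{\eta_p\cdot l}$ is a monomial vanishing at $x=0$.

Let $\mathfrak a_x\subset\C[y_1,\dots,y_{m+r}]$ be the homogeneous ideal generated by the linear forms $\sum_i(\theta u_i/u_i)\,y_i$ and the degree $|I|$ parts of the polynomials $y^I-x^ly^{\vk}$. These generators depend polynomially on $x\in\C^\ell$. At $x=0$ they give the Stanley-Reisner presentation $\C[y]/\mathfrak a_0=H^*(X)$. Apply Nakayama's lemma in degrees $\le n+1$. For small $x$, the quotient vanishes in degree $n+1$, hence in all higher degrees. It is spanned by the $y^I$ $(I\in\mathcal J)$, with coefficients holomorphic in $x$.

Substitute $y=u$. The generators of the second kind become polynomials of lower degree in $u$. The linear forms become $\theta(F)$, and $[\theta(F)f]=-\lambda[\theta f]$ for a monomial $f$ of $\cO[K]$ or $h\cO[K]$. The statements on generators follow by induction on the degree in $u$.

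Suppose that $F_\Gamma$ has a critical point $t_0$ over $x\in B$. Choose a linear function which is $1$ on $\Gamma$ and $<1$ on $\cA\setminus\Gamma$. Evaluating it on $\sum_{i\in I}\va_i=\sum k_i\va_i$, we see that $I$ is supported in $\Gamma$ if and only if $|\vk|=|I|$ and $\vk$ is supported in $\Gamma$. Put $y_i=u_i(t_0,x)$ for $\va_i\in\Gamma$, and $y_i=0$ otherwise. This is a non-zero common zero of $\mathfrak a_x$, which is impossible since $\mathfrak a_x$ contains all monomials of degree $n+1$.
\qed

\subsection{Comparison with the cohomology of $Y$}

Put $u_{m+r+1}=\tau/h$ and $G=F+\tau/h$. Then $G$ is the mirror of $Y$, in the coordinates $(x,\tau)$ associated with the nef basis $\eta_1,\dots,\eta_\ell,\gamma$. We identify this basis with the vector fields $x_p\del_{x_p}$ and $\tau\del_\tau$.

Let $\Delta$ be a small polydisc around $(x,\tau)=0$. On the complement of the coordinate hyperplanes, consider
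\[
 \mathcal G=\cO[t^{\pm1}]\Big/\sum_\theta\bigl(\lambda\theta+\theta(G)\bigr)\cO[t^{\pm1}],\qquad
 \nabla_\xi[f]=[\xi f+\xi(G/\lambda)f],
\]
where $\xi=\del_{x_p},\del_\tau,\del_\lambda$.

\begin{thm}[Givental]\label{thm:Givental}
There is a holomorphic map $\delta:\Delta\to H^2(Y,\C)$, annihilated by the vector field $c_1(Y)$, with the following property. For $\hat\kappa=\sum\eta_p\log x_p+\gamma\log\tau+\delta$, there is a flat isomorphism $\Mir:\mathcal G\to\hat\kappa^*\QDM(Y)$ with $\Mir[1]=1$.
\end{thm}

This is the theorem of \cite{Givental}, in the form given by \cite[Proposition 4.8 and its proof]{Iritani} and \cite[\S4]{RS1}. The sign of $\lambda$ in (\ref{eq:connection}) only adds the constant $\pi\sqrt{-1}\,c_1(Y)$ to $\delta$. Write $\delta(x,0)=\delta'(x)+\delta''(x)\gamma$ with $\delta'(x)\in H^2(X,\C)$, and put $\kappa=\sum\eta_p\log x_p+\delta'$.

\begin{prop}\label{prop:Phi}
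If $\epsilon$ is small, the rule
\[
 \Phi(f\nu^p)=\gamma^p\,\Mir[f]_{|\tau=0}\qquad(f\in\cO[K])
\]
defines an isomorphism $\Phi:\cH_{|B}\simeq H^*(Y)\otimes\cO$ with $\Phi\nu=\gamma\Phi$. The induced isomorphisms $\Phi_\star:\fV_{\star|B}\simeq\kappa^*\cQ_\star$ are flat.
\end{prop}
\pf
\emph{The restriction to $\tau=0$ exists.}
For $\xi\in H^2(Y)$, the operator $\lambda\nabla_\xi=\lambda\xi-(\xi+\xi(\delta))\bullet$ of $\hat\kappa^*\QDM(Y)$ is holomorphic on all of $\Delta$. The field $u_i\del_{u_i}$ is the sum of the field $D_i$ and some $\theta$. So in $\mathcal G$ we have
\[
 [u_iu^{\vk}]=(\lambda\nabla_{D_i}-\lambda k_i)[u^{\vk}].
\]
By induction from $\Mir[1]=1$, the sections $\Mir[u^{\vk}]$ with $\vk\in\Z_{\geq0}^{m+r}$ are holomorphic on $\Delta$. By (\ref{eq:K}) these monomials span $\cO[K]$. At the origin of $\Delta$ we also obtain
\begin{equation}\label{eq:origin}
 \Mir[u^I]=\pm D_I,\qquad \Mir[hu^I]=\pm eD_I .
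\end{equation}

\emph{The relations hold.}
Put $\mathsf n=-\lambda\nabla_{\tau\del_\tau}$. On the restriction of $\hat\kappa^*\QDM(Y)$ to $\tau=0$ it induces $\gamma$. If $f$ is independent of $\tau$, then $\mathsf n[f]=-[\tau f/h]$ in $\mathcal G$. Hence
\[
 \bigl[(\lambda\theta+\theta(F))f\bigr]+\frac{\theta(h)}h\,\mathsf n[f]=\bigl[(\lambda\theta+\theta(G))f\bigr]=0,\qquad
 \mathsf n[hf]=-\tau[f].
\]
Apply $\Mir$ and set $\tau=0$. We find that $\Phi$ kills $\Image\mathsf d_\theta$ and $(\nu h)$. It kills $(\nu^N)$ for $N>d$. By (\ref{eq:presentation}), $\Phi$ is defined on $\cH$.

\emph{The maps $\Phi_\star$ are flat.}
On $[f]$, the formulas for $\nabla_{\del_{x_p}}$ in $\mathcal G$ and in $\fV_\star$ are the same. Those for $\nabla_{\lambda\del_\lambda}$ differ by $\lambda^{-1}\mathsf n[f]$. On $\tau=0$, the connection of $\hat\kappa^*\QDM(Y)$ differs from the pull back by $\kappa$ of the degenerated connection by $-\lambda^{-1}\gamma\,d\delta''$. Both discrepancies are multiples of $\gamma$, so they vanish on $\Ker\gamma$ and on $\Cok\gamma$.

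\emph{The maps are bijective.}
By (\ref{eq:origin}), after shrinking $\epsilon$, the maps $\Phi_\star$ are surjective near $\{\lambda=0\}\times B$. On the connected manifold $\C^*\times B$ their cokernels are coherent sheaves with connection. They are therefore locally free, and so zero. By Lemma \ref{lem:generators}, $\fV_\star$ is generated by as many sections as the rank of $\cQ_\star$. Thus $\Phi_\star$ is bijective.

Since $\nu$ and $\gamma$ are nilpotent, the injectivity of $\Phi_!$ implies that of $\Phi$, and the surjectivity of $\Phi_*$ implies that of $\Phi$.
\qed

\subsection{Endomorphisms}

\begin{lem}\label{lem:rigid}
Let $A$ be a flat endomorphism of $\cQ_*$ which is single-valued on $\{0<|e^{\sigma_p}|<\epsilon'\ (p=1,\dots,\ell)\}$. Then $A$ is a constant scalar.
\end{lem}
\pf
For $\lambda\neq0$, the connection is logarithmic in the coordinates $e^{\sigma_p}$, with nilpotent residues. By the functoriality of the canonical extension \cite[II.5]{Deligne}, $A$ extends holomorphically to the origin and is determined by its value $A_0$ there. Its Laurent coefficients are holomorphic in $\lambda$, so $A_0$ is holomorphic at $\lambda=0$ too.

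The map $A_0$ commutes with the residues $-\lambda^{-1}\eta_p$, and the $\eta_p$ generate the ring $H^*(X)$. Hence $A_0$ is the multiplication by an entire function $g(\lambda)$ with values in $H^*(X)$. Moreover $A$ commutes with $\nabla_{\lambda\del_\lambda}+\nabla_E=\lambda\del_\lambda+\del_E+\mu$, which gives $(\lambda\del_\lambda+\mu)g=0$. So the component of $g$ in $H^{2k}(X)$ is proportional to $\lambda^{-k}$. It is zero for $k>0$ and constant for $k=0$.
\qed

\subsection{End of the proof of Theorem \ref{thm:main}}

The map $x\mapsto\exp\kappa(x)=(x_pe^{\delta'_p(x)})_p$ is biholomorphic near $x=0$ and preserves each coordinate hyperplane. For small $\epsilon$, it therefore lifts to an equivariant biholomorphic map $\kappa:U_2\to U_1$, where $U_1$ has the required form. We put $\varphi=\kappa^{-1}$. Restricting the homogeneity of $\delta$ to $\tau=0$ gives $\del_E\delta'=0$, so $\varphi$ preserves the Euler vector fields. Lemma \ref{lem:generators} gives $B\subset S^{\rm reg}$.

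By Proposition \ref{prop:Phi}, the maps $\Phi_\star$ are isomorphisms of TE-structures. They are defined over $B$, so their lifts are equivariant. They are induced by one map $\Phi$, so they commute with the natural morphisms from kernel to cokernel. Since $\Phi\nu=\gamma\Phi$, Proposition \ref{prop:H} shows that they preserve $\widetilde W$ and commute with the $J_k$. In particular $\fV_\star$ and their graded pieces are locally free over $B$.

Transport $\langle\cdot,\cdot\rangle_*$ and $\langle\cdot,\cdot\rangle_!$ to the A-side. Each differs from the perfect pairing $\langle\cdot,\cdot\rangle_Y$ by a flat automorphism of $\cQ_*$. By Lemma \ref{lem:rigid} and the connectedness of $B$,
\[
 \langle\cdot,\cdot\rangle_\star=\alpha_\star\langle\cdot,\cdot\rangle_Y\qquad\text{with }\alpha_\star\in\C^* .
\]
Comparing (\ref{eq:Bpairing}) with (\ref{eq:Apairing}), we see that every graded pairing of $\fV_\star$ is $\alpha_\star$ times that of $\cQ_\star$. Thus the maps $\sqrt{\alpha_\star}\,\Phi_\star$ are isomorphisms of mixed TEP-structures.

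It remains to check that the rescaled maps still commute with $\iota$. This is automatic if $\iota=0$. If $\iota\neq0$, then (\ref{eq:iota}) forces $\alpha_*=\alpha_!$, and we choose the same square root for both.
\qed

\end{document}
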